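\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ca}{\mathcal}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VCat}{\V\textrm{-}\mathbf{Cat}}
\newcommand{\VCocat}{\V\textrm{-}\mathbf{Cocat}}
\newcommand{\VGrph}{\V\textrm{-}\mathbf{Grph}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Meas}{Meas}

\begin{document}

\title[Sweedler theory via quotients]{Sweedler theory via quotients: $\V$-categories and $\V$-cocategories}
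\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Vasilakopoulou's theorem that, over a locally presentable symmetric monoidal closed base $\V$, the category of $\V$-categories is enriched, tensored and cotensored over $\V$-cocategories, compatibly with the (op)fibrations of both over sets. The hom-objects come from Freyd's criterion for a terminal object. The solution set is built among structures subject to no axioms, and this suffices because the axioms pass to quotients. No presentability or (co)monadicity property of categories, cocategories or comonoids is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Vas19}, the enrichment of monoids in comonoids by universal measuring comonoids \cite{Swe69,HLV17} is extended to many objects. The main result, Theorems 4.37 and 4.38 in the arXiv numbering, concerns a locally presentable symmetric monoidal closed category $\V$. It says that $\VCat$ and its opposite are tensored and cotensored categories enriched in the symmetric monoidal closed category $\VCocat$, and that the fibration $\VCat\to\Set$ is enriched in the monoidal opfibration $\VCocat\to\Set$. The hom-object is the \emph{generalized Sweedler hom} $T(A,B)$, the tensor is the \emph{generalized Sweedler product} $C\triangleright A$, and the cotensor is a convolution category $K(C,B)$.

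The difficulty lies in the existence of $T(A,B)$. The original proof expresses $\VCocat$ as an equifier in a category of functor coalgebras, deduces its local presentability from the limit theorem for accessible categories \cite{MP89}, and combines this with (co)monadicity over graphs and an adjoint functor theorem. The fibred statement then takes a second construction of $T$, based on Porst's theorem that comonoids form a locally presentable category \cite{Por08}. The result was extended to locally presentable double categories in \cite[Thm.~3.4.12]{ASV24}. The most direct derivation we know is the one indicated in \cite[\S 4]{ATV26}, from local presentability of the category of comonads. All these proofs first show that some category of coassociative structures is locally presentable; see \cite{Pos24} for a sharp form of this step, which goes back to Ulmer.

The present proof does without that step. Instead of approximating a cocategory by small cocategories that map into it, we map it onto a quotient taken from a fixed set. A quotient inherits coassociativity, counitality and the measuring equations, so none of these has to be considered while the set is being found. What remains is a recursion with no compatibility conditions, followed by one pushout (Proposition~\ref{solutionset}). This yields a representability theorem which gives both $T(A,B)$ and the internal hom of $\VCocat$. It also prescribes their sets of objects, so that the fibred statement can be read off. The only existence theorem we import is Freyd's, and from the theory of locally presentable categories we use only Proposition~\ref{lpfacts}. We do not recover the local presentability of $\VCocat$, nor the results on general double categories, which have their own interest.

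Several ingredients have precedents. Representing measurings in each of three variables, and presenting the Sweedler product by generators and relations, follows Anel and Joyal's treatment of dg-algebras \cite{AJ13}. The final passage to an enrichment is an instance of the argument for actions in \cite{GP97,JK01}. Cofree coalgebras were approached through coalgebras without axioms by Barr \cite{Bar90}. Our unfoldings are a version, for arbitrary $\V$, of the trees used by Fox and Goto for modules \cite{Fox93,Got20} and by Ad\'amek and Porst for sets \cite{AP04}. Bergman \cite{Ber08} obtains final coalgebras in varieties of algebras from a small set of quotients and Freyd's criterion. Finally, our pushout is dual to the pullback in a familiar proof of the special adjoint functor theorem, and the epimorphism being pushed out is a pure quotient in the sense of \cite{AR04}.

Section~\ref{sec:prelim} fixes notation and states what we quote. Section~\ref{sec:universal} proves the representability theorem. Section~\ref{sec:meas} constructs $T$, $K$ and $\triangleright$, and ends with the main results, Theorems~\ref{main} and~\ref{mainfibred}.

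\section{Preliminaries}\label{sec:prelim}

Throughout, $(\V,\ot,I)$ is a locally presentable symmetric monoidal closed category. Graphs and (co)categories are small and enriched in $\V$, sums are coproducts, and associativity and unit constraints are suppressed.

\subsection{Presentable and terminal objects}

We rely on two textbook statements.

\begin{prop}[{\cite[1.22, 1.28, 1.54]{AR94}}]\label{lpfacts}
Let $\ca M$ be locally $\lambda$-presentable, and let $\ca P$ be a set of representatives of its $\lambda$-presentable objects. Then $\ca M$ is complete and cocomplete, and every object $C$ is the colimit of the canonical diagram of all arrows $P\to C$ with $P\in\ca P$, which is $\lambda$-filtered. Every power of $\ca M$ by a set is again locally $\lambda$-presentable.
\end{prop}

\begin{thm}[{Freyd; dual of \cite[V.6, Thm.~1]{Mac98}}]\label{freyd}
A locally small cocomplete category has a terminal object if there is a set of objects such that every object has a morphism to one of them.
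\end{thm}

\subsection{Graphs, categories and cocategories}\label{sec:graphs}

A \emph{graph} $G$ on a set $X=\ob G$ is a family of objects $G(x,x')$ of $\V$, for $x,x'\in X$. A morphism $G\to H$ consists of an \emph{object function} $f\colon\ob G\to\ob H$ and arrows $G(x,x')\to H(fx,fx')$. It is \emph{vertical} if $f$ is an identity. Graphs on $X$ and vertical morphisms form the category $\V^{X\times X}$, and all colimits of graphs below are taken in such a category.

For $G$ on $X$ and $H$ on $Y$, define graphs on $X\times Y$ and on $Y^X$ by
\begin{align*}
(G\ot H)((x,y),(x',y'))&=G(x,x')\ot H(y,y'),\\
[G,H](s,t)&=\textstyle\prod_{x,x'}[G(x,x'),H(sx,tx')].
\end{align*}
Transposing the object function and each component identifies morphisms $L\ot G\to H$ with morphisms $L\to[G,H]$. Hence the category $\VGrph$ of graphs is symmetric monoidal closed, with the one-object graph $I$ as unit.

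Graphs on the same set $X$ also have a matrix product \cite{BCSW83},
\[
(G\odot G')(x,z)=\textstyle\sum_{y\in X}G(x,y)\ot G'(y,z),
\]
whose unit $J_X$ is $I$ on the diagonal and $0$ elsewhere. This monoidal structure on $\V^{X\times X}$ preserves colimits in each variable. Two morphisms $\alpha,\alpha'$ with the same object function $f\colon X\to Y$ have a product $\alpha\odot\alpha'$, which sends the summand at $y$ to the summand at $fy$; likewise $f$ induces $J_f\colon J_X\to J_Y$. So the $\odot$-powers $G\mapsto G^j$ are endofunctors of $\VGrph$, with $G^0=J_X$ and $\alpha^0=J_f$.

Since $\ot$ distributes over sums, exchanging the two middle factors gives the first of the natural vertical isomorphisms
\[
\xi\colon(G\odot G')\ot(H\odot H')\to(G\ot H)\odot(G'\ot H'),\qquad J_X\ot J_Y\to J_{X\times Y}.
\]
These are compatible with the constraints of $\odot$ and $\ot$, because on each summand the two legs of a compatibility diagram permute the factors in the same way. In particular, the resulting maps $\xi_n\colon G^n\ot H^n\to(G\ot H)^n$ make $(-)^n$ a symmetric strong monoidal functor. Here and below, \emph{the index $n$ ranges over $\{0,2\}$}.

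A \emph{category} is a graph $A$ with vertical morphisms $m_n\colon A^n\to A$ making it a $\odot$-monoid. A \emph{functor} is a graph morphism $\alpha$ with $\alpha m_n=m_n\alpha^n$. These form $\VCat$.

\begin{defi}
A \emph{precocategory} is a graph $C$ with arbitrary vertical morphisms $\delta_n\colon C\to C^n$. It is a \emph{cocategory} if
\begin{equation}\label{coaxioms}
(\delta_2\odot1)\delta_2=(1\odot\delta_2)\delta_2,\qquad(\delta_0\odot1)\delta_2=1=(1\odot\delta_0)\delta_2.
\end{equation}
A \emph{cofunctor} between precocategories is a graph morphism $k$ with $\delta_nk=k^n\delta_n$.
\end{defi}

Cocategories and cofunctors form $\VCocat$; they are the comonads and comonad morphisms in the double category of $\V$-matrices, as in \cite[\S4.3]{Vas19}. By the compatibilities of $\xi$, the maps $\xi_n(\delta_n\ot\delta_n)$ make the tensor product of two cocategories a cocategory. Thus $\VCocat$ is symmetric monoidal, and its forgetful functors to $\VGrph$ and $\Set$ are strict symmetric monoidal.

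\subsection{Tensors, cotensors and enriched fibrations}

Let $\ca E$ be enriched in a symmetric monoidal closed category $\ca W$. By the Yoneda lemma, the definitions of \cite[\S3.7]{Kel82} amount to the following. An arrow $C\to\ca E(A,A')$ exhibits $A'$ as the \emph{tensor} of $A$ by $C$ if enriched composition with it gives bijections
\begin{equation}\label{tensor}
\ca W(D,\ca E(A',B))\longrightarrow\ca W(D\ot C,\ca E(A,B))
\end{equation}
for all $D$ and $B$. An arrow $C\to\ca E(B',B)$ exhibits $B'$ as the \emph{cotensor} of $B$ by $C$ if enriched composition with it gives, for all $D$ and $A$, bijections
\begin{equation}\label{cotensor}
\ca W(D,\ca E(A,B'))\longrightarrow\ca W(C\ot D,\ca E(A,B)).
\end{equation}

\begin{defi}[{\cite[\S2.4]{Vas19}}]\label{enrichedfib}
An opfibration $w\colon\ca W\to\mathbb W$ is \emph{symmetric monoidal} if it is a strict symmetric monoidal functor and the tensor product of $\ca W$ preserves cocartesian arrows. An opfibration $p\colon\ca E\to\mathbb X$ is \emph{enriched in $w$} if $\ca E$ and $\mathbb X$ are enriched in $\ca W$ and $\mathbb W$ respectively, $w\ca E(-,-)=\mathbb X(p-,p-)$ as functors, and $w$ takes the compositions and identities of $\ca E$ to those of $\mathbb X$. A fibration is enriched in $w$ if its opposite is.
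\end{defi}

\section{Universal cocategories}\label{sec:universal}

In this section we show that a condition on morphisms from cocategories to a fixed graph has a universal solution, provided that it can be tested on covers. The equations are dealt with in \S\ref{sec:covers} and the question of size in \S\ref{sec:size}, independently of one another.

\subsection{Covers}\label{sec:covers}

Call a family of graph morphisms $k_i\colon G_i\to G$ a \emph{cover} if, for all $x,y\in\ob G$, the components $G_i(u,v)\to G(x,y)$ with $k_iu=x$ and $k_iv=y$ are jointly epimorphic. Two parallel morphisms out of $G$ with the same object function are equal as soon as they agree on a cover. Epimorphisms and colimit cocones in $\V^{X\times X}$ are covers. If $(k_i)$ is a cover, so is $(k_i\ot1\colon G_i\ot L\to G\ot L)$, since tensoring with an object of $\V$ is a left adjoint.

\begin{lem}\label{descent}
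Let $(k_i\colon C_i\to C)$ be a cover by cofunctors between precocategories.
\begin{enumerate}
\item If every $C_i$ is a cocategory, so is $C$.
\item A graph morphism $\alpha$ from $C$ to a precocategory is a cofunctor if every $\alpha k_i$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Each side of an equation in \eqref{coaxioms} is vertical and natural with respect to cofunctors; for instance $(\delta_2\odot1)\delta_2k_i=k_i^3(\delta_2\odot1)\delta_2$. So the two sides agree on the cover, which proves (1). For (2), we have $\delta_n\alpha k_i=\alpha^nk_i^n\delta_n=\alpha^n\delta_nk_i$.
\end{proof}

This also takes care of changing the set of objects. For a cocategory $C$ on $Z$ and a function $f\colon Z\to S$, define a graph on $S$ by
\begin{equation}\label{push}
(f_!C)(s,s')=\textstyle\sum_{fz=s,\,fz'=s'}C(z,z').
\end{equation}
The injections form a one-element cover $\iota\colon C\to f_!C$. Any graph morphism out of $C$ with object function $gf$ factors uniquely as $\iota$ followed by a morphism with object function $g$. In particular there are unique vertical maps $\delta_n$ on $f_!C$ with $\delta_n\iota=\iota^n\delta_n$. The two parts of Lemma~\ref{descent} now give the two assertions below.

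\begin{cor}\label{opfib}
The precocategory $f_!C$ is a cocategory, and $\iota$ is a cocartesian lifting of $f$ for the functor $\ob\colon\VCocat\to\Set$.\qed
\end{cor}

\subsection{A set of quotients}\label{sec:size}

Fix a graph $H$ on a set $S$. Put $\ca M=\V^{S\times S}$, and choose $\lambda$ and $\ca P$ for $\ca M$ as in Proposition~\ref{lpfacts}. Let $\ca A$ be the category of precocategories $C$ on $S$ equipped with a vertical graph morphism $h\colon C\to H$; its morphisms are the vertical cofunctors commuting with $h$.

The category $\ca A$ is cocomplete, with colimits formed in $\ca M$. Indeed, if $k_i\colon C_i\to C$ is the colimit in $\ca M$ of a diagram in $\ca A$, the cocones $k_i^n\delta_n$ and $h\colon C_i\to H$ induce the structure of $C$. The arrow induced by a cocone in $\ca A$ commutes with $h$, and is a cofunctor by Lemma~\ref{descent}(2).

\begin{prop}\label{solutionset}
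There is a set $\ca Q$ of objects of $\ca A$ such that every $C\in\ca A$ has a morphism to a member of $\ca Q$ which is an epimorphism in $\ca M$.
\end{prop}

\begin{proof}
An \emph{unfolding} is a sequence $P_0,P_1,\dots$ in $\ca P$ together with arbitrary arrows
\[
d_j\colon P_j\to P_{j+1}^2,\qquad\epsilon_j\colon P_j\to J_S,\qquad h_j\colon P_j\to H
\]
of $\ca M$. The unfoldings form a set $\ca U$. We regard each as an object $U=\sum_jP_j$ of $\ca A$: on the summand $P_j$, the maps $\delta_2$, $\delta_0$ and $h$ are given by $d_j$ followed by $P_{j+1}^2\to U^2$, by $\epsilon_j$ and by $h_j$.

Let $C\in\ca A$. We claim that every arrow $p_0\colon P_0\to C$ of $\ca M$ with $P_0\in\ca P$ factors through a morphism $U\to C$ of $\ca A$ with $U\in\ca U$. The endofunctor $(-)^2$ of $\ca M$ preserves filtered colimits, because $\odot$ does so in each variable and the diagonal of a filtered category is final. Hence $C^2$ is the $\lambda$-filtered colimit of the objects $P^2$, taken over the arrows $P\to C$. Given $p_j\colon P_j\to C$, we may therefore choose $p_{j+1}\colon P_{j+1}\to C$ and $d_j$ with
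\[
\delta_2p_j=p_{j+1}^2d_j.
\]
Put $\epsilon_j=\delta_0p_j$ and $h_j=hp_j$. These three equations say that $(p_j)\colon U\to C$ is a morphism of $\ca A$, which proves the claim.

Now form the following pushout in $\ca A$:
\[
\begin{tikzcd}
R\ar[r,"e"]\ar[d,"\nabla"'] & C\ar[d,"c"]\\
W\ar[r,"q"'] & Q
\end{tikzcd}
\qquad\quad
R=\sum_{U\in\ca U}\ \sum_{\ca A(U,C)}U,\qquad W=\sum_{\substack{U\in\ca U\\ \ca A(U,C)\neq\emptyset}}U.
\]
Here $e$ is the canonical morphism, and $\nabla$ identifies the copies of each $U$. As $\nabla$ is a split epimorphism, $c$ is an epimorphism in $\ca M$. It remains to count the possible objects $Q$.

By the claim, each $p\colon P\to C$ with $P\in\ca P$ has a lift $\tilde p\colon P\to R$ along $e$. It follows that $e$ is the joint coequalizer in $\ca M$ of all pairs $a,b\colon P\to R$ with $P\in\ca P$ and $ea=eb$. Indeed, if $g$ coequalizes these pairs, then $g\tilde p$ does not depend on the choice of lift, so the arrows $g\tilde p$ form a cocone on the canonical diagram of $C$. The induced arrow $\bar g$ satisfies $\bar gea=ga$ for all $a\colon P\to R$, whence $\bar ge=g$. It is unique, since this equation forces $\bar gp=g\tilde p$ for all $p$.

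Consequently $q$ is the joint coequalizer in $\ca M$ of the pairs $(\nabla a,\nabla b)$. Being epimorphic in $\ca M$ and a morphism of $\ca A$, it determines the structure of $Q$ from that of $W$. So $Q$ is determined, up to isomorphism in $\ca A$, by a subset of $\ca U$, which specifies $W$, and a set of parallel pairs from members of $\ca P$ to $W$. There is only a set of such data.
\end{proof}

\begin{rmk}
For a coalgebra over a field, the recursion starts from a finite-dimensional subspace $P_0$ and picks finite-dimensional subspaces with $\delta_2P_j\subseteq P_{j+1}\ot P_{j+1}$. Their external direct sum $U$ is usually not coassociative. This does no harm, since $Q$ receives its axioms from $C$ and only its size from $W$.
\end{rmk}

\subsection{Representability}

\begin{defi}
Let $\Phi$ be a class of graph morphisms from cocategories to $H$. We call $\Phi$ \emph{local} if the following hold, for cofunctors between cocategories.
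\begin{enumerate}
\item If $h\colon C\to H$ is in $\Phi$ and $k\colon D\to C$ is a cofunctor, then $hk\in\Phi$.
\item If $(k_i\colon C_i\to C)$ is a cover by cofunctors and $h\colon C\to H$ is a graph morphism with all $hk_i\in\Phi$, then $h\in\Phi$.
\end{enumerate}
\end{defi}

\begin{thm}\label{represent}
If $\Phi$ is local, there are a cocategory $T$ on $\ob H$ and a vertical $\pi\colon T\to H$ in $\Phi$ such that, for every cocategory $C$, the assignment $k\mapsto\pi k$ is a bijection from cofunctors $C\to T$ to members of $\Phi$ with domain $C$.
\end{thm}

\begin{proof}
Let $\ca B\subseteq\ca A$ be the full subcategory of cocategories with $h\in\Phi$. By Lemma~\ref{descent}(1) and locality, an object of $\ca A$ which is covered by $\ca A$-morphisms from objects of $\ca B$ lies in $\ca B$. Thus $\ca B$ is closed under colimits, and by Proposition~\ref{solutionset} each of its objects maps to a member of $\ca Q\cap\ca B$. Theorem~\ref{freyd} gives a terminal object $\pi\colon T\to H$ of $\ca B$.

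Let $h\colon C\to H$ be in $\Phi$, with object function $f$. Write $h=h'\iota$ with $h'\colon f_!C\to H$ vertical. Since $\iota$ is a cover, $(f_!C,h')$ lies in $\ca B$. A cofunctor $k$ with $\pi k=h$ must have object function $f$. So by Corollary~\ref{opfib} such cofunctors correspond to morphisms $(f_!C,h')\to(T,\pi)$ of $\ca B$, of which there is exactly one.
\end{proof}

\begin{cor}\label{closed}
The symmetric monoidal category $\VCocat$ is closed.
\end{cor}

\begin{proof}
For cocategories $D$ and $E$, let $\Phi$ consist of the morphisms $C\to[D,E]$ whose transpose $C\ot D\to E$ is a cofunctor. This class is local, by Lemma~\ref{descent}(2) applied to the covers $(k_i\ot1)$. Hence $\VCocat(-\ot D,E)$ is representable.
\end{proof}

\section{Measurings and enrichment}\label{sec:meas}

We now introduce measurings, show that they compose, and represent them in each of their three variables. The enrichment then follows formally. The letters $C,D$ denote cocategories and $A,B,B'$ denote categories.

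\subsection{Measurings}

For a graph $G$ and a graph morphism $\phi\colon C\ot G\to B$, let $\phi^{*n}$ be the composite
\[
C\ot G^n\xrightarrow{\delta_n\ot1}C^n\ot G^n\xrightarrow{\ \xi_n\ }(C\ot G)^n\xrightarrow{\ \phi^n\ }B^n\xrightarrow{\ m_n\ }B.
\]
It has the same object function as $\phi$. For a cofunctor $k\colon D\to C$ and a functor $\beta\colon B\to B'$, the definitions give
\begin{equation}\label{natural}
(\phi(k\ot1))^{*n}=\phi^{*n}(k\ot1),\qquad(\beta\phi)^{*n}=\beta\phi^{*n}.
\end{equation}

\begin{defi}
A \emph{measuring} is a graph morphism $\phi\colon C\ot A\to B$ such that
\begin{equation}\label{measuring}
\phi(1\ot m_n)=\phi^{*n}\qquad(n=0,2).
\end{equation}
We write $\Meas(C;A,B)$ for the set of these.
\end{defi}

By \eqref{natural}, if $\phi$ is a measuring then so are $\phi(k\ot1)$ and $\beta\phi$. Also $\Meas(I;A,B)$ is the set of functors $A\to B$.

\begin{lem}\label{compose}
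Let $\psi\colon C\ot B\to B'$ be a measuring and $\phi\colon D\ot A\to B$ a graph morphism. Then $\chi=\psi(1\ot\phi)\colon(C\ot D)\ot A\to B'$ satisfies
\[
\chi(1\ot m_n)=\psi\bigl(1\ot\phi(1\ot m_n)\bigr),\qquad\chi^{*n}=\psi(1\ot\phi^{*n}).
\]
In particular, $\chi$ is a measuring if $\phi$ is.
\end{lem}

\begin{proof}
The first equation is immediate. For the second, use in turn \eqref{measuring} for $\psi$, the naturality of $\xi_n$ and its associativity:
\begin{align*}
\psi(1\ot\phi^{*n})&=m_n\psi^n\xi_n(1\ot\phi^n)(1\ot\xi_n)(\delta_n\ot\delta_n\ot1)\\
&=m_n\chi^n\xi_n(1\ot\xi_n)(\delta_n\ot\delta_n\ot1)\\
&=m_n\chi^n\xi_n(\xi_n\ot1)(\delta_n\ot\delta_n\ot1)=\chi^{*n}.\qedhere
\end{align*}
\end{proof}

\subsection{Sweedler hom, convolution and Sweedler product}

\begin{prop}\label{hom}
For $A$ on $X$ and $B$ on $Y$, there are a cocategory $T(A,B)$ on $Y^X$ and a measuring $\tau\colon T(A,B)\ot A\to B$, given on objects by evaluation, such that $k\mapsto\tau(k\ot1)$ is a bijection
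\[
\VCocat(C,T(A,B))\cong\Meas(C;A,B).
\]
\end{prop}

\begin{proof}
Let $\Phi$ consist of the morphisms $C\to[A,B]$ whose transpose $\phi$ is a measuring. For a cofunctor $k$, precomposing the two sides of \eqref{measuring} with $k\ot1$ gives the two sides of \eqref{measuring} for $\phi(k\ot1)$, by \eqref{natural}. Since covers are stable under $-\ot A^n$, the class $\Phi$ is local, and Theorem~\ref{represent} applies.
\end{proof}

We say that $k$ \emph{classifies} $\tau(k\ot1)$. The other two representing objects are explicit.

\begin{prop}\label{convolution}
The graph $[C,B]$ underlies a category $K(C,B)$ for which the evaluation $\ev\colon C\ot K(C,B)\to B$ is a measuring, and $\phi\mapsto\ev(1\ot\phi)$ is a bijection
\[
\Meas(D;A,K(C,B))\cong\Meas(C\ot D;A,B).
\]
\end{prop}

\begin{proof}
Define vertical morphisms $m_n\colon[C,B]^n\to[C,B]$ by $\ev(1\ot m_n)=\ev^{*n}$. To check the axioms, take graphs $G,G'$ on the same set and morphisms $\alpha\colon C\ot G\to B$, $\beta\colon C\ot G'\to B$ with the same object function, and put
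\[
\alpha*\beta=m_2(\alpha\odot\beta)\xi(\delta_2\ot1)\colon C\ot(G\odot G')\to B.
\]
Both $(\alpha*\beta)*\gamma$ and $\alpha*(\beta*\gamma)$ cocompose twice in $C$, interleave the factors, apply $\alpha\odot\beta\odot\gamma$ and compose twice in $B$. They agree by coassociativity of $C$ and associativity of $B$. In the same way, the counit and unit laws give $\alpha^{*0}*\alpha=\alpha=\alpha*\alpha^{*0}$. By naturality of $\xi$, the transposes of
\[
m_2(m_2\odot1),\quad m_2(1\odot m_2),\quad m_2(m_0\odot1),\quad m_2(1\odot m_0)
\]
are $(\ev*\ev)*\ev$, $\ev*(\ev*\ev)$, $\ev^{*0}*\ev$ and $\ev*\ev^{*0}$. So $[C,B]$ is a category, and $\ev$ is a measuring by construction.

Transposition $\phi\mapsto\ev(1\ot\phi)$ is bijective on graph morphisms. By Lemma~\ref{compose}, it takes the two sides of \eqref{measuring} for $\phi$ to the two sides for $\ev(1\ot\phi)$. Hence it preserves and reflects measurings.
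\end{proof}

\begin{prop}\label{product}
There are a category $C\triangleright A$ and a measuring $u\colon C\ot A\to C\triangleright A$ such that $\beta\mapsto\beta u$ is a bijection
\[
\VCat(C\triangleright A,B)\cong\Meas(C;A,B).
\]
\end{prop}

\begin{proof}
Let $F=\sum_{j\geq0}(C\ot A)^j$, a category under concatenation, and let $i\colon C\ot A\to F$ be the injection. This is the free category of \cite{Wol74}: a graph morphism $\phi\colon C\ot A\to B$ extends to a unique functor $\bar\phi\colon F\to B$, given on the $j$th summand by $\phi^j$ followed by composition in $B$. Let
\[
r,r'\colon N=(C\ot A^0)+(C\ot A^2)\longrightarrow F
\]
be the vertical morphisms with components $i(1\ot m_n)$ and $i^{*n}$ respectively. By \eqref{natural}, $\phi$ is a measuring if and only if $\bar\phi r=\bar\phi r'$.

Let $\rho,\rho'\colon F\odot N\odot F\to F$ apply $r$, respectively $r'$, in the middle and then compose. A functor out of $F$ coequalizes $r,r'$ if and only if it coequalizes $\rho,\rho'$: use functoriality in one direction and insert identities in the other. Let $q\colon F\to Q$ be the homwise coequalizer of $\rho,\rho'$. By associativity, $qm_2$ coequalizes both $(\rho\odot1,\rho'\odot1)$ and $(1\odot\rho,1\odot\rho')$. Since $\odot$ preserves coequalizers in each variable, $qm_2$ factors through $q^2$. This defines a composition on $Q$ with identities $qm_0$, and the axioms hold because all powers of $q$ are epimorphic.

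Thus $q$ is a functor. Any functor coequalizing $\rho,\rho'$ factors uniquely through $q$ as a graph morphism, and the factor is a functor because $q^n$ is a cover. So we may take $C\triangleright A=Q$ and $u=qi$.
\end{proof}

\subsection{The enrichment and its fibred form}

\begin{thm}\label{main}
Let $\V$ be a locally presentable symmetric monoidal closed category. Then $\VCocat$ is symmetric monoidal closed, and:
\begin{enumerate}
\item $\VCat$ is enriched in $\VCocat$ with hom-objects $T(A,B)$, and has tensors $C\triangleright A$ and cotensors $K(C,B)$;
\item $\VCat^\op$ is enriched, tensored and cotensored over $\VCocat$, the hom-object from $A$ to $B$ being $T(B,A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Closedness is Corollary~\ref{closed}. Let the cofunctors
\[
\mu\colon T(B,B')\ot T(A,B)\to T(A,B'),\qquad\eta\colon I\to T(A,A)
\]
classify the measuring $\tau(1\ot\tau)$ of Lemma~\ref{compose} and the identity functor of $A$. If $k$ and $l$ classify $\psi$ and $\phi$, then $\mu(k\ot l)$ classifies $\psi(1\ot\phi)$. Therefore both sides of the associativity law classify $\tau(1\ot\tau)(1\ot1\ot\tau)$, and both sides of each unit law classify $\tau$, so these laws hold. Cofunctors $I\to T(A,B)$ classify functors $A\to B$, and $\mu$ composes them in the usual way. Hence the underlying category is $\VCat$.

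For the cofunctor $C\to T(K(C,B),B)$ classifying $\ev$, the map \eqref{cotensor} is the bijection of Proposition~\ref{convolution}. So $K(C,B)$ is a cotensor.

For the cofunctor $C\to T(A,C\triangleright A)$ classifying $u$, the map \eqref{tensor} is $\psi\mapsto\psi(1\ot u)$. Propositions~\ref{convolution} and~\ref{product} give bijections
\begin{align*}
\Meas(D;C\triangleright A,B)&\cong\VCat(C\triangleright A,K(D,B))\\
&\cong\Meas(C;A,K(D,B))\cong\Meas(D\ot C;A,B),
\end{align*}
which send $\psi=\ev(1\ot\beta)$ successively to $\beta$, to $\beta u$ and to $\ev(1\ot\beta u)=\psi(1\ot u)$. So $C\triangleright A$ is a tensor.

Finally, (2) follows from (1) by passing to the opposite enriched category, which exists because $\VCocat$ is symmetric, and in which tensors and cotensors are exchanged.
\end{proof}

Since we know the objects of $T(A,B)$, the fibred form requires no further existence argument.

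\begin{thm}\label{mainfibred}
Under the same hypotheses, $\ob\colon\VCocat\to\Set$ is a symmetric monoidal opfibration, in which both the fibration $\VCat\to\Set$ and the opfibration $\VCat^\op\to\Set^\op$ are enriched.
\end{thm}

\begin{proof}
The functor $\ob\colon\VCocat\to\Set$ is strict symmetric monoidal, and it is an opfibration by Corollary~\ref{opfib}. The comparison $(f\times g)_!(C\ot D)\to f_!C\ot g_!D$ is invertible because $\ot$ distributes over the sums \eqref{push}. So the tensor product preserves cocartesian arrows. The functor $\VCat\to\Set$ is a fibration: the cartesian lifting of $f\colon X\to\ob B$ has as domain the category on $X$ with hom-objects $B(fx,fx')$.

Enrich $\Set$ in itself. By Proposition~\ref{hom}, $\ob T(A,B)=(\ob B)^{\ob A}$ and $\tau$ is evaluation on objects. The defining equations $\tau(\mu\ot1)=\tau(1\ot\tau)$ and $\tau(\eta\ot1)=1_A$ then show that, on objects, $\mu$ is composition of functions and $\eta$ picks out the identity. The hom-functors act on arrows by enriched composition, so they too commute with $\ob$. As $\ob$ preserves the symmetry, the same holds for the opposite enrichments. These are the conditions of Definition~\ref{enrichedfib}.
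\end{proof}

\begin{rmk}
The associativity and unit compatibilities of $\xi$ need only a braiding, by the hexagon axioms. For braided $\V$, the same proofs therefore show that $\VCocat$ is monoidal and closed on both sides, and that $\VCat$ is enriched in it, compatibly with $\ob$ and with the bijections \eqref{tensor} and \eqref{cotensor}. Symmetry was used only to make $\VCocat$ symmetric and to form opposite enriched categories.
\end{rmk}

\end{document}
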